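\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bD}{{\boldsymbol{\Delta}}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cL}{\mathcal{L}^a_{\fsp_4}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\wt}{\operatorname{wt}}
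\newcommand{\uf}{\mathrm{uf}}
\newcommand{\ve}{\varepsilon}

\title[Intersection coordinates in every cluster]{Intersection coordinates of bounded $\mathfrak{sp}_4$-laminations in every cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishibashi--Sun--Yuasa parametrized the rational bounded $\fsp_4$-laminations by their intersection numbers with the $\fso_5$-webs of a decorated triangulation. For unpunctured surfaces, we extend their theorem to every seed of the cluster structure. We prove that each cluster consists of basis webs, that the intersection numbers with these webs give a bijection onto $\bQ^I$, and that these bijections are related by the tropical mutations. The proof determines the Rees valuations of the filtrations that intersection numbers define on the skein algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

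\section{Introduction}

\subsection{Laminations as tropical points}
A bounded $\fsl_2$-lamination is determined by its intersection numbers with the arcs of an ideal triangulation, and a flip changes these numbers by the tropical Ptolemy relation \cite{FG06}. On an unpunctured surface this gives a topological meaning to every cluster chart. In higher rank, triangulations account for only a small part of the charts. For $\fsp_4$, a quadrilateral has finitely many decorated triangulations but infinitely many clusters \cite{IY}.

For $\fsl_3$, Douglas--Sun \cite{DS} and Frohman--Sikora \cite{FS} attached coordinates on the set of Kuperberg's webs \cite{Kup} to a triangulation. Douglas--Sun proved that theirs transform tropically under flips, and Shen--Sun--Weng \cite{SSW} expressed them as intersection numbers. For $\fsp_4$, Ishibashi--Sun--Yuasa \cite{ISY} introduced the space $\cL(\Sigma,\bQ)$ of rational bounded laminations. To an $\fso_5$-web cluster $\cC=\{V_i\}_{i\in I}$ they associated the map
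\[
\sfa^{\cC}=(\bi(-,V_i))_{i\in I}\colon \cL(\Sigma,\bQ)\to\bQ^I .
\]
Their main theorem \cite[Theorem 1]{ISY} says that $\sfa^\cC$ is bijective when $\cC$ is the web cluster $\cC_\bD$ of a decorated triangulation $\bD$. They expect the same for all web clusters, and point out that it is not known how to attach a web cluster to a general seed. They also announce, for a sequel, that the maps $\sfa^{\cC_\bD}$ are mutation-equivalent.

\subsection{Main statement}
The webs of $\cC_\bD$ form a cluster in the $\fso_5$-skein algebra \cite{IY}. A \emph{seed} will mean any seed obtained from it by mutations. By a \emph{web cluster} we mean a set of $|I|$ indecomposable basis webs which commute up to powers of $v^{1/2}$, where $v$ is the quantum parameter (cf.\ \cite[Definitions 2.16 and 2.22]{IY}).

\begin{introthm}\label{thm:main}
Let $\Sigma$ be an unpunctured marked surface, and let $t$ be any seed, with exchange matrix $\ve$.
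\begin{enumerate}
\item Every cluster monomial of $t$ is a scalar multiple of a basis web. The webs of the cluster variables form a web cluster $\cC_t=\{V_i\}_{i\in I}$.
\item The map $\sfa^t:=\sfa^{\cC_t}\colon\cL(\Sigma,\bQ)\to\bQ^I$ is a bijection.
\item If $t'=\mu_kt$, then
\[
\sfa^t_k+\sfa^{t'}_k=\max\Big\{\sum_i[\ve_{ki}]_+\sfa^t_i,\ \sum_i[-\ve_{ki}]_+\sfa^t_i\Big\}.
\]
\item If $V$ is the basis web of $\prod_iV_i^{m_i}$, then $\bi(-,V)=\sum_im_i\sfa^t_i$.
\end{enumerate}
\end{introthm}

Thus the whole cluster atlas of $\mathcal{A}_{\fsp_4,\Sigma}(\bQ^{\mathsf T})$ consists of intersection coordinates. Part (4) says that the intersection pairing is the tropical pairing of \cite{FG09} whenever the web is a cluster monomial.

\begin{introcor}\label{cor:web}
On an unpunctured surface, $\sfa^\cC$ is bijective for every web cluster $\cC$ whose members are cluster variables up to scalars.
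\end{introcor}

The case of a quadrilateral gives the result announced in \cite{ISY}.

\begin{introcor}\label{cor:flip}
On any marked surface as in \cite{ISY}, possibly punctured, the tropical seeds $(\ve^\bD,\sfa^{\cC_\bD})$ are mutation-equivalent. They define a mapping class group equivariant bijection $\cL(\Sigma,\bQ)\cong\mathcal{A}_{\fsp_4,\Sigma}(\bQ^{\mathsf T})$.
\end{introcor}

Ishibashi--Yuasa conjecture that the tree-type elementary webs are exactly the cluster variables \cite[Conjecture 4]{IY}. If so, Corollary~\ref{cor:web} covers all tree-type web clusters. We do not prove that conjecture. We also do not treat the pairing with webs other than cluster monomials, or general seeds on punctured surfaces.

\subsection{Tools and techniques}
\subsubsection{Filtrations}
We show that the skein relations can be applied without increasing the intersection number with a fixed reduced diagram. The argument uses Kuperberg's combinatorial curvature \cite{Kup}. Intersection numbers therefore define filtrations on the skein algebra. Filtrations by cut paths appear in \cite{FS,ISY}. For $\fsl_2$, March\'e--Simon \cite{MS} showed that the filtration given by a measured lamination is a valuation.

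\subsubsection{Poisson structure}
Our filtrations exist for generic $v$, so they respect the Poisson bracket at $v=1$. Their Rees valuations are then Poisson valuations (see \cite{GZ} for this notion), which forces them to be monomial in every cluster. They can thus be determined from upper bounds on intersection numbers.

\subsubsection{Dual pairs of seeds}
Since $\fsp_4\cong\fso_5$, the intersection pairing is symmetric. We mutate a seed and its Langlands dual together, and the filtrations known for one seed supply the upper bounds needed after mutating the other. The pattern resembles the tropical duality of \cite{NZ}, the $F$-invariant of \cite{Cao} and the theta reciprocity of \cite{CMMM}, though we do not use these results. The recognition of a cluster monomial from two opposite degree bounds follows Qin \cite{Qin}.

\section{Diagrams and their intersection pairing}

Except in the proof of Corollary~\ref{cor:flip}, $\Sigma$ is a connected, unpunctured, triangulable marked surface with set of special points $\bM$. The boundary is oriented with $\Sigma$ on its left, and $x^+$ is the special point following $x$.

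\subsection{Diagrams}
The $\fsp_4$- and $\fso_5$-diagrams are the same planar objects. We call an edge \emph{thin} (weight $\varpi_1$) if it carries the $4$-dimensional representation, and \emph{thick} (weight $\varpi_2$) if it carries the $5$-dimensional one. A trivalent vertex has two thin edges and one thick edge, and a crossroad has four thin edges. A \emph{rung} is a thick edge joining two trivalent vertices, and a \emph{crossroad diagram} is a diagram without rungs. A \emph{resolution} $\hat X$ of a crossroad diagram $X$ replaces each crossroad by a rung, in either of the two ways. Bounded diagrams end on boundary intervals, and unbounded ones at special points.

Give a corner between two thin edges the \emph{turning} $\kappa=2$, and a corner between a thin and a thick edge the turning $\kappa=1$. The lists of forbidden faces in \cite{IY,ISY} can be restated as follows. A crossroad diagram is \emph{reduced} if
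\begin{itemize}
\item each interior disk face has total turning at least $8$, and
\item each path of the diagram that bounds a disk face, together with a segment of a boundary interval or with one special point, has total turning at least $4$.
\end{itemize}
A face violating the second condition with turning $3$ is an \emph{$H$-face}. The other violating faces are \emph{elliptic}. Reduced diagrams are identified when they differ by interchanging parallel loops or parallel arcs.

\subsection{Intersection pairing}
Define a symmetric bilinear form by
\[
(\varpi_1,\varpi_1)=\tfrac12,\qquad(\varpi_1,\varpi_2)=(\varpi_2,\varpi_2)=1.
\]
Let $W$ be a bounded and $X$ an unbounded crossroad diagram. A \emph{position} is a transverse pair of diagrams isotopic to resolutions $\hat W,\hat X$. Its \emph{cost} is the sum, over the crossings, of the pairing of the two edge weights. For classes of reduced diagrams $W,V$, let $i(W,V)$ be the least cost of a position of reduced representatives.

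Laminations are taken modulo cabling. Write $kW$ for the $k$-cabling of $W$. Cabling a position gives $i(kW,V)\le k\,i(W,V)$, and we put
\begin{equation}\label{eq:stable}
\bi(W,V):=\inf_{k\geq1}\frac{i(kW,V)}{k}=\lim_{k\to\infty}\frac{i(k!\,W,V)}{k!}.
\end{equation}
For a lamination $L$ with components $W_\alpha$ and measures $u_\alpha$, set $\bi(L,V):=\sum_\alpha u_\alpha\bi(W_\alpha,V)$. According to \cite[Section 3.3]{ISY}, the intersection number is invariant under the cabling operations, so that $\bi=i$ and \eqref{eq:stable} is the pairing of that paper. We use this only for the webs of $\cC_\bD$, where it is part of \cite[Theorem 1]{ISY}.

\subsection{Skein and cluster algebras}
Let $\mathscr{S}^v$ be the clasped skein algebra. The classes of reduced unbounded diagrams, called \emph{basis webs}, form a basis of it \cite[Theorem 2.15]{IY}. The two arcs parallel to each boundary interval are the \emph{boundary webs}. Let $\sS_0$ be the $\bC$-algebra obtained at $v^{1/2}=1$, and $\sS$ its localization at the boundary webs. Then $\sS$ has a basis $\cB$ consisting of the basis webs multiplied by integer powers of boundary webs. It is graded by $\wt=(\wt_x)_{x\in\bM}$, where $\wt_x$ is the total weight of the ends at $x$. The commutator in $\mathscr S^v$ induces a Poisson bracket on $\sS$.

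For a seed with variables $A_i$, write $A^n=\prod_iA_i^{n_i}$. For $j\in I_\uf$, put $b_j=(\ve_{ji})_{i\in I}$ and $X_j=A^{b_j}$. We use the following known results.
\begin{itemize}
\item[(S1)] The sets $\cC_\bD$ are mutation-equivalent quantum clusters with exchange matrices $\ve^\bD$, and their frozen variables are the boundary webs. The algebra $\mathscr S^v$ embeds in their quantum tori \cite{IY}. Hence cluster variables are homogeneous, $\wt X_j=0$, and by \cite{BZ} every seed satisfies $\{X_j,A_i\}=c_j\delta_{ij}X_jA_i$ with $c_j\neq0$.
\item[(S2)] If $|\bM|\geq2$, then $\sS$ equals the cluster algebra and the upper cluster algebra. It is also the ring of functions on the space of decorated twisted $G$-local systems that are generic along the boundary, where $G=Sp_4$ \cite{IOS}.
\end{itemize}
In (S2), the decoration at $x$ consists of a highest weight vector in each fundamental representation, and a diagram is evaluated by contraction, up to sign. Webs span the invariants of tensor products of fundamental representations \cite{Kup}. So $\sS_0$ is the full invariant ring $\mathcal{O}(G^r\times(G/N)^{\bM})^G$, where $r$ is the rank of $\pi_1(\Sigma)$ and $N$ is maximal unipotent.

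Until Section~\ref{sec:general} we assume:
\begin{itemize}
\item[$(*)$] each boundary component has an odd number $\geq3$ of special points, and there is a triangulation $\triangle$ in which every edge has two distinct endpoints.
\end{itemize}
By the parity condition, the weights of the boundary webs form a basis of $(\bQ^2)^\bM$. The $b_j$ are independent by (S1), so they form a basis of the exponents of weight zero in $\bQ^I$.

For $n\in\bZ^I$, the conditions $n\geq0$ and $n>0$ refer to the unfrozen entries only. In Sections~\ref{sec:filtration} and~\ref{sec:dual}, a cluster monomial is any $A^n$ with $n\geq0$. An element of $\sS$ is \emph{pointed at $h$} if $A^h$ occurs in it and all its exponents lie in $h-\sum_j\bQ_{\geq0}b_j$.

\begin{lem}\label{lem:div}
Let $f\in\sS$, $k\in I_\uf$ and $h_k<0$. The sum of the terms of $f$ with exponents in $h+\bZ b_k$ is divisible by $(1+X_k)^{-h_k}$.
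\end{lem}
\begin{proof}
Substitute $A_k=A^{[-b_k]_+}(1+X_k)/A'_k$, and use that $f$ is Laurent in the mutated seed.
\end{proof}

\subsection{Shifts}
For a basis web $U$, let $U^+$ (resp.\ $U^-$) be the bounded diagram obtained by spreading the ends at each special point over the following (resp.\ preceding) boundary interval. Both maps are bijections onto the classes of reduced bounded diagrams. Put $\langle U,V\rangle^\pm:=i(U^\pm,V)$. Let $\tau$ be the automorphism of $\sS$ induced by the boundary rotation $x\mapsto x^+$. Rotating the boundary by half a step or a full step gives
\begin{equation}\label{eq:sym}
\langle U,V\rangle^+=\langle V,U\rangle^-,\qquad\langle U,V\rangle^-=\langle U,\tau V\rangle^+.
\end{equation}

Let $\partial$ be the boundary web of weight $\varpi$ along $[x,x^+]$. Then
\[
\langle U,\partial V\rangle^+=\langle U,V\rangle^++(\wt_xU,\varpi).
\]
Indeed, drawing $\partial$ near the boundary gives ``$\le$'', and Lemma~\ref{lem:boundary} gives ``$\geq$''. By this formula and \eqref{eq:sym}, the pairings extend to $\cB\times\cB$, additively in the boundary webs. For homogeneous $V$, let $\Phi(V)$ be the Laurent monomial in boundary webs with exponent $\wt_xV$ on $[x,x^+]$ for each $x$. Then
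\begin{equation}\label{eq:Phi}
\langle U,\Phi(V)\rangle^+=(\wt U,\wt V):=\sum_{x\in\bM}(\wt_xU,\wt_xV).
\end{equation}

\section{Filtrations by intersection numbers}\label{sec:filtration}

\subsection{Multiplicativity}
Let $W$ be a reduced bounded diagram. We consider tangled trivalent diagrams that are transverse to $W$, except that their edges may pass through a crossroad of $W$ between opposite quadrants. Each such passage has cost $1$, the same as crossing a rung.

\begin{prop}\label{prop:reduce}
In $\mathscr S^v$, a tangled diagram of cost at most $c$ is a linear combination of basis webs $F$ with $i(W,F)\le c$.
\end{prop}
\begin{proof}
A thin strand can be pushed off a crossroad at no cost. Suppose that thick strands pass through a crossroad in both directions. Two of them have different directions and adjacent heights. The skein relation for their crossing gives the two smoothings and a thin square with four thick legs. Each of these can be drawn around the crossroad with cost $2$. Repeating this, we may assume that each crossroad is passed in one direction only, so that the diagram is transverse to a resolution $\hat W$. Its own crossings lie in faces of $\hat W$, and we resolve them there.

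It remains to treat a trivalent diagram $Y$ without crossings. We use induction on the number of vertices, and then on the number of components. A rung equals a crossroad plus $1/[2]$ times the diagram with that rung deleted, and deletion does not increase the cost. So, modulo diagrams covered by the induction, $Y$ equals its crossroad form $X$. For the same reason we may replace $Y$ by any position of $X$ of cost at most $c$.

If $X$ is reduced, we are done. If it has an elliptic face at a special point, it vanishes by the clasped relations. Otherwise it has an elliptic interior face or an $H$-face $f$. By Lemma~\ref{lem:shrink}, we may assume that the closure of $f$ misses $\hat W$. Resolve the other way every rung on the boundary of $f$. Now $f$ is bounded by a loop, or is a thin monogon, bigon or triangle with thick legs, or is an $H$-face with two trivalent vertices. A defining relation replaces the diagram by a multiple of a simpler one of the same cost.
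\end{proof}

Call $U\in\cB$ \emph{loop-free} if it has no closed component without vertices. For such $U$, define
\begin{equation}\label{eq:d}
d^\pm_U\Big(\sum_{F\in\cB}c_FF\Big):=\max\{\langle U,F\rangle^\pm\mid c_F\neq0\}.
\end{equation}
By \eqref{eq:sym}, $d_U^-=d^+_U\circ\tau$.

\begin{prop}\label{prop:rees}
Let $d=d_U^\pm$. Both $d(fg)$ and $d(\{f,g\})$ are at most $d(f)+d(g)$. The Rees algebra
\[
\cR=\bigoplus_{p\in\bZ}\{f\mid d(f)\le p/2\}\,z^p\subset\sS[z^{\pm1}]
\]
is finitely generated.
\end{prop}
\begin{proof}
Multiplying $U$ by a boundary web changes $d$ on homogeneous elements by a linear function of the weight. So we may assume that $U$ is a basis web. It also suffices to treat $\sS_0$, since $d(\partial f)=d(\partial)+d(f)$ for boundary webs $\partial$. Put $W=U^\pm$.

Every reduced representative of $W$ attains $i(W,F)$. To see this, consider two parallel arcs of $W$ of different weights, and insert an $H$ between them near one end, at no cost. This creates an $H$-face at the other end. Shrink it by Lemma~\ref{lem:shrink}, with the roles of $W$ and $F$ exchanged as in \eqref{eq:sym}, and erase it. The two arcs are now interchanged. Since $W$ is loop-free, this proves the claim.

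The superposition of basis webs $F,F'$ can therefore be drawn with cost $d(F)+d(F')$. Proposition~\ref{prop:reduce}, applied to $FF'$ and $F'F$ in $\mathscr S^v$, gives both inequalities.

For finite generation, frame the local system at one point of each face of $W$. Choose finitely many paths between these points: generators of the fundamental group of each face, a path across each edge, and a path through each crossroad in each direction. Take the matrix coefficients of their holonomies in both fundamental representations, each multiplied by $z^{2c}$, where $c$ is the cost of the corresponding strand. Together with $z$ and the coordinates of the decorations, they generate an algebra on which a product of copies of $G$ acts by change of frames. By complete reducibility and \cite{Kup}, its invariants are spanned by the elements $z^pX$, with $X$ a tangled diagram of cost at most $p/2$. By Proposition~\ref{prop:reduce} they form the Rees algebra of $\sS_0$, which is finitely generated by Hilbert's theorem.
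\end{proof}

\subsection{Rees valuations}
We write valuations as degrees, so $\xi(fg)=\xi(f)+\xi(g)$ and $\xi(f+g)\le\max\{\xi(f),\xi(g)\}$. They are trivial on $\bC$. A valuation is \emph{monomial} in a seed if its value on a Laurent polynomial is the maximum of its values on the terms. The components of $\wt$ define the \emph{weight derivations} of $\sS$.

\begin{lem}\label{lem:monomial}
Let $\xi$ be a valuation of $\operatorname{Frac}\sS$ such that $\xi(\{f,g\})\le\xi(f)+\xi(g)$ and $\xi(Df)\le\xi(f)$ for all $f,g$ and all weight derivations $D$. Then $\xi$ is monomial in every seed.
\end{lem}
\begin{proof}
Put $\theta_i=A_i\,\partial/\partial A_i$. For unfrozen $j$, $\theta_j$ is a multiple of $X_j^{-1}\{X_j,-\}$ by (S1). By $(*)$, the other $\theta_i$ are linear combinations of these and of weight derivations. Hence $\xi(\theta_if)\le\xi(f)$ for all $i$. Each term of a Laurent polynomial $f$ is obtained by applying a polynomial in the $\theta_i$ to $f$, so its value is at most $\xi(f)$.
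\end{proof}

Let $\overline\cR$ be the normalization of $\cR$. It is finite over $\cR$, and lies in $\sS[z^{\pm1}]$ because upper cluster algebras are normal. Each minimal prime $\mathfrak p$ of $z\overline\cR$ gives a valuation
\[
\xi(f)=-\operatorname{ord}_{\mathfrak p}(f)/(2\operatorname{ord}_{\mathfrak p}(z))
\]
with $\xi\le d$. These are the \emph{Rees valuations} of $d$. There is at least one, since $d(1)=0$ shows that $z$ is not a unit. For $f\in\sS$, we have $fz^p\in\overline\cR$ if and only if $\xi(f)\le p/2$ for all of them.

\begin{prop}\label{prop:val}
Let $d=d^\pm_U$.
\begin{enumerate}
\item Each Rees valuation of $d$ is monomial in every seed.
\item If $\xi$ is the only Rees valuation, then $\xi\le d\le\xi+C$ for a constant $C$.
\item Suppose in addition that, for some seed, each $A_j$ is invertible in the graded ring $\operatorname{gr}^\xi\sS$ and $d(A^n)=\xi(A^n)$ for all $n>0$. Then $d=\xi$.
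\end{enumerate}
\end{prop}
\begin{proof}
(1) The ring $\cR$ is stable under the bracket and the weight derivations, with $z$ treated as a constant. A derivation of a Noetherian domain containing $\bQ$ preserves its normalization \cite{Sei}. Applying this to each argument of the bracket, we see that $\overline\cR$ and $\overline\cR_{\mathfrak p}$ are stable too. For nonzero $f,g$, there are units of $\overline\cR_{\mathfrak p}$ of the form $u=f^ez^a$ and $w=g^ez^b$ with $e>0$. Then $\{f,g\}/fg=e^{-2}\{u,w\}/uw$ and $Df/f=e^{-1}Du/u$ lie in $\overline\cR_{\mathfrak p}$. Lemma~\ref{lem:monomial} applies.

(2) By finiteness, $z^c\,\overline\cR\subset\cR$ for some $c$.

(3) For $n>0$, the element $A^nz^{2\xi(A^n)}$ lies in $\cR$ and is a unit in $\overline\cR/z\overline\cR$. By lying over, it is a unit in $\cR/z\cR$. Hence $d(A^nf)=d(A^n)+d(f)$ for all $f$. For large $n$, the Laurent polynomial $A^nf$ involves only exponents $p>0$, so $d(A^nf)\le\xi(A^nf)$ by (1). Thus $d(f)\le\xi(f)$.
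\end{proof}

\section{Dual pairs of seeds}\label{sec:dual}

\subsection{Good pairs}
A \emph{dual pair} consists of two seeds $t=(A_i,b_j)$ and $t^\vee=(B_i,b^\vee_j)$, with the same index sets, and two bilinear forms $P^\pm$ on $\bZ^I$ such that
\begin{gather}
P^+(m,n)+P^-(m,n)=(\wt B^m,\wt A^n),\label{eq:L1}\\
P^\pm(m,b_j)=\pm m_j,\qquad P^\pm(b_j^\vee,n)=\mp n_j\qquad(j\in I_\uf).\label{eq:L2}
\end{gather}
Given \eqref{eq:L1}, the two signs in \eqref{eq:L2} are equivalent. The seeds may be interchanged if $P^\pm(m,n)$ is replaced by $P^\mp(n,m)$. Let $\nu^\pm_m$ be the valuation that is monomial in $t$ with $\nu_m^\pm(A^n)=P^\pm(m,n)$. When a cluster monomial is a scalar multiple of an element of $\cB$, we use the same symbol for that element.

\begin{dfn}
A dual pair is \emph{good} if the following conditions hold, and also hold with the seeds interchanged.
\begin{itemize}
\item[(G1)] For $m\geq0$, $B^m$ is a scalar multiple of a loop-free element of $\cB$.
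\item[(G2)] For $m\geq0$, the only Rees valuation of $d^\pm_{B^m}$ is $\nu^\pm_m$. For $m>0$, $d^\pm_{B^m}=\nu_m^\pm$.
\end{itemize}
\end{dfn}

For $j\in I_\uf$, consider the element of weight zero
\[
G_j:=A_j\cdot\tau A_j/\Phi(A_j)\in\sS .
\]

\begin{lem}\label{lem:recognize}
In a dual pair, suppose that for each $m>0$ there is a loop-free $U\in\cB$ with $\wt U=\wt B^m$ and $d_U^\pm=\nu^\pm_m$. Then:
\begin{enumerate}
\item $G_j$ is pointed at $0$, and $X_j^{-r}$ occurs in it for some $r\geq1$.
\item Each cluster monomial of $t$ or of $\mu_kt$ is a scalar multiple of a loop-free element of $\cB$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:sym}, \eqref{eq:Phi} and \eqref{eq:L1}, $\nu_m^+(G_j)=0$ for all $m>0$. The exponents of $G_j$ have the form $\sum u_ib_i$, with value $\sum u_im_i$. So all $u_i\le0$, and $u=0$ occurs. The second claim follows from Lemma~\ref{lem:div} applied to $\tau A_j=\Phi(A_j)A_j^{-1}G_j$.

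(2) Write the monomial as $M=A^h(1+X_k)^r$, where $r=0$ or $r=-h_k>0$. Let $F\in\cB$ occur in $M$. It has the weight of $M$, so its exponents have the form $h+\sum u_ib_i$. By \eqref{eq:d}, $\nu_m^\pm(F)\le\nu_m^\pm(M)$. This gives $0\le\sum u_im_i\le rm_k$ for all $m>0$. Hence the exponents of $F$ lie on the segment from $h$ to $h+rb_k$. By Lemma~\ref{lem:div}, $F$ is a scalar multiple of $M$.

A loop component $\ell$ of $F$ would divide $M$ in $\sS$, and so be a Laurent monomial in the cluster of $M$. Up to a scalar, $\ell=A^{h'}(1+X_k)^s$ with $s=0$ or $s=-h'_k>0$. Since $\wt\ell=0$, we can write $h'=\sum u_ib_i$. From $\tau\ell=\ell$ we get $\nu_m^+(\ell)=\nu_m^-(\ell)$, that is, $2\sum u_im_i+sm_k=0$. So $h'=-\frac s2b_k$ and $h'_k=0$. Then $s=0$ and $\ell$ is a constant, which is impossible.
\end{proof}

\subsection{Triangulation case}
Choose a vertex $x_0$ in each triangle $T$ of the triangulation in $(*)$, and label the vertices $x_0,x_1,x_2$ counterclockwise. Let $t_0$ be the seed with all signs $+$. As in \cite{ISY}, its thin and thick arcs in $T$ are $A_3,A_4$ on $x_0x_1$, $A_5,A_6$ on $x_1x_2$, and $A_7,A_8$ on $x_2x_0$. Its interior webs are a tripod $A_1$ and a web $A_2$ with two trivalent vertices. Let $t_0^\vee$ be the seed with all signs $-$. We label it so that $B_1,B_2$ are the mirror images of $A_2,A_1$, and so that for an arc $A_j$, $B_j$ is the parallel arc of the other weight. The weights at $(x_0,x_1,x_2)$ are
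\[
A_1:(\varpi_1,\varpi_2,\varpi_1),\quad A_2:(\varpi_2,\varpi_2,2\varpi_1),\quad B_1:(\varpi_2,2\varpi_1,\varpi_2),\quad B_2:(\varpi_1,\varpi_1,\varpi_2).
\]
The quiver of \cite[Appendix A]{ISY} gives
\begin{align*}
b_1&=e_2+e_3-e_4-e_5-e_7,& b_2&=-2e_1+e_4+e_6+2e_7-e_8,\\
b^T_3&=-e_1+\tfrac12e_4+e_5,& b^T_4&=2e_1-e_2-e_3,\\
b^T_5&=e_1-e_3-\tfrac12e_6,& b^T_6&=-e_2+e_5+e_8,\\
b^T_7&=e_1-e_2+\tfrac12e_8,& b^T_8&=e_2-e_6-e_7,
\end{align*}
and $b_j=b_j^T+b_j^{T'}$ for $j$ on the edge between $T$ and $T'$. Reversing the orientation of $\Sigma$ interchanges the two seeds and negates their exchange matrices.

\begin{lem}\label{lem:constant}
In the seed $t_0$, each $G_j$ has a nonzero constant term.
\end{lem}
\begin{proof}
Regard $A=A_j$ as a web in a triangle $T$. Let $\tau_T,\Phi_T$ be the operations $\tau,\Phi$ for the surface $T$. If $A$ is an arc, then $A\cdot\tau_TA=\Phi_T(A)$. For the interior webs, the exchange relations of $T$ give
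\[
A_2\cdot\tau_TA_2=A_4A_6A_7^2+A_1^2A_8,\qquad A_1\cdot\tau_TA_1=A_3A_6A_7+A_5\cdot\tau_TA_2.
\]
In every case the monomial $\Phi_T(A)/A$ occurs in $\tau_TA$.

Let $\gamma$ be a side of $T$ interior to $\Sigma$, running counterclockwise from $x$ to $y$. On the cluster torus, the flags at $x$ and $y$ are opposite along $\gamma$, and so determine a maximal torus $H_\gamma$. Let $H_\gamma$ act by cutting the local system along the shifted arc $\gamma^-$ and regluing. The webs of $t_0$ cross $\gamma^-$ only next to their ends at $x$ or $y$, where the strands carry weight vectors. Hence every Laurent monomial in $t_0$ is an eigenfunction of $H_\gamma$.

A leg of $A$ at $x$ becomes a leg of $\tau A$ that crosses $\gamma$ and follows the boundary to $x^+$. It carries the decoration vector $w_{x^+}$ into $T$. Up to characters, $H_\gamma$ acts on $\tau A$ only through these vectors. Decompose them into $H_\gamma$-weight vectors. The extreme component along $w_y$ is
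\[
\frac{\langle w_x,w_{x^+}\rangle}{\langle w_x,w_y\rangle}\,w_y,
\]
where the brackets denote the invariant form. For a boundary side this expression is $w_{x^+}$ itself. Taking this component on every leg, we find that $\pm\,\Phi(A)\Phi_T(A)^{-1}\tau_TA$ is the component of $\tau A$ in a joint eigenspace of the tori $H_\gamma$. Therefore $\Phi(A)/A$ occurs in $\tau A$.
\end{proof}

\begin{prop}\label{prop:base}
The seeds $t_0,t_0^\vee$ form a good pair.
\end{prop}
\begin{proof}
\emph{The forms.} Unless $B_i$ and $A_j$ are both interior webs of one triangle, draw them disjointly. Let $P^+(e_i,e_j)$ (resp.\ $P^-(e_i,e_j)$) be the sum of the pairings of an end of $B_i$ with an end of $A_j$ lying clockwise (resp.\ counterclockwise) from it at the same special point. For two parallel arcs this does not depend on their order. For interior webs of one triangle, put
\[
P^\pm(e_i,e_1)=P^\pm(e_i,e_3+e_5),\qquad P^\pm(e_i,e_2)=P^\pm(e_i,e_6+e_8).
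\]
These are the costs obtained by pushing the vertex of $A_1$ to $x_1$ and both vertices of $A_2$ to $x_2$. Thus $\langle B_i,A_j\rangle^\pm\le P^\pm(e_i,e_j)$ in all cases, with equality if $i$ or $j$ is frozen. In one triangle the values are
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|cccccccc}
j&1&2&3&4&5&6&7&8\\\hline
P^+(e_1,e_j)&2&3&1&1&1&2&1&1\\
P^+(e_2,e_j)&1&2&\frac12&1&\frac12&1&1&1\\
P^-(e_1,e_j)&2&2&1&2&1&1&1&1\\
P^-(e_2,e_j)&\frac32&2&\frac12&1&1&1&\frac12&1
\end{array}
\]
Equation \eqref{eq:L1} is clear for disjoint webs, and follows from the table otherwise.

We check that $P^+(e_i,b_j)=\delta_{ij}$. For $j$ on the counterclockwise side $xy$ of $T$, the exponent $b_j^T$ has weight $-\alpha_j$ at $x$, $\alpha_j$ at $y$ and $0$ at the third vertex. Here $\alpha_j=\varpi_1-\frac12\varpi_2$ if $A_j$ is thin, and $\alpha_j=\varpi_2-\varpi_1$ if it is thick. Let $Q$ be the triangle containing $j$, or the quadrilateral with diagonal $A_j$.
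\begin{itemize}
\item If $i$ is not interior to $Q$, the value is $0$, since $b_j$ has weight zero at each corner of $Q$.
\item If $i$ is on the diagonal of $Q$, the value is $2(\wt_xB_i,\alpha_j)=\delta_{ij}$.
\item Let $i$ be interior to a triangle $T\subset Q$. If $j$ is too, the table gives $\delta_{ij}$. If $j$ is on the side $xy$, it gives $P^+(e_i,b_j^T)=-(\wt_xB_i,\alpha_j)$. This is cancelled by the contribution of $T'$, which lies clockwise from $T$ at $x$.
\end{itemize}
On the oppositely oriented surface, the same construction assigns the number $P^\pm(e_i,e_j)$ to the pair $(A_j,B_i)$. This is clear for disjoint webs, and otherwise it follows from $P^\pm(e_1,e_1)=P^\pm(e_2,e_2)$. The second half of \eqref{eq:L2} follows, and it suffices to argue for one order of the seeds.

\emph{The valuations.} Let $m\geq0$, and let $U\in\cB$ occur in $B^m$. The product $B^m$ can be expanded triangle by triangle, so $U$ is loop-free. Proposition~\ref{prop:rees} for $d^\mp_{A_j}$ gives $\langle U,A_j\rangle^\pm\le P^\pm(m,e_j)$, with equality for frozen $j$. A Rees valuation $\xi$ of $d^+_U$ therefore satisfies
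\[
\xi(A_j)\le P^+(m,e_j),\qquad\xi(\tau A_j)\le P^-(m,e_j).
\]
It agrees with $d_U^+$ on Laurent monomials in boundary webs, since $d_U^+$ is additive on them. So $\xi(G_j)\le0$ by \eqref{eq:Phi} and \eqref{eq:L1}. But $\xi$ is monomial, so $\xi(G_j)\geq0$ by Lemma~\ref{lem:constant}. All these inequalities are thus equalities. Hence $\nu^\pm_m$ is the only Rees valuation of $d_U^\pm$.

Since $\nu_m^+(G_j)=0$ for all $m\geq0$, $G_j$ is pointed at $0$. For $m>0$, its leading form is then a nonzero constant, so $A_j$ is invertible in $\operatorname{gr}^\xi\sS$. Also $d_U^+(A^n)\le P^+(m,n)=\xi(A^n)$ for $n>0$. Proposition~\ref{prop:val}(3) gives $d_U^\pm=\nu_m^\pm$. The same holds with the seeds interchanged. Lemma~\ref{lem:recognize}(2) now gives (G1) for both seeds. In particular $U=B^m$, and (G2) follows.
\end{proof}

\subsection{Mutation}
Fix a good pair and $k\in I_\uf$. Define a linear map $E$ by $Ee_k=-e_k+[-b_k]_+$ and $Ee_i=e_i$ for $i\neq k$. Define $E^\vee$ in the same way from $b_k^\vee$. With primes denoting the mutated seeds,
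\begin{equation}\label{eq:mutmon}
A'^{\,n}=A^{En}(1+X_k)^{n_k},\qquad B'^{\,m}=B^{E^\vee m}(1+B^{b_k^\vee})^{m_k}.
\end{equation}

\begin{prop}\label{prop:step}
The seeds $\mu_kt,\mu_kt^\vee$ form a good pair with $P'^\pm(m,n)=P^\pm(E^\vee m,En)$. For $m\geq0$, the Rees valuation $\xi$ of $d^+_{B'^m}$ satisfies
\begin{equation}\label{eq:xi}
\xi(A^n)=P^+(E^\vee m,n),\qquad\xi(G_j)=m_k\delta_{jk}.
\end{equation}
\end{prop}
\begin{proof}
Put $g=E^\vee m$. Computing $P^+(b_k^\vee,b_j)$ in two ways gives $\ve^\vee_{kj}=-\ve_{jk}$. So $g_k=-m_k$, and $g_j=m_j+[\ve_{jk}]_+m_k$ for unfrozen $j\neq k$. Matrix mutation gives $Eb'_k=-b_k$ and $Eb'_j=b_j+[\ve_{jk}]_+b_k$. These identities give the first half of \eqref{eq:L2} for $P'^\pm$, and the second half is symmetric. Equation \eqref{eq:L1} follows from \eqref{eq:mutmon}, and (G1) from Lemma~\ref{lem:recognize}(2). By symmetry, it remains to prove (G2) for $U=B'^{\,m}$.

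For $n>0$, \eqref{eq:sym} gives $d^\pm_U(A^n)=d^\mp_{A^n}(U)$. The right side is known from (G2) for the original pair. By \eqref{eq:mutmon} and \eqref{eq:L2}, we obtain
\begin{equation}\label{eq:known}
d_U^+(A^n)=P^+(g,n),\qquad d^+_U(\tau A^n)=P^-(g,n)+m_kn_k\qquad(n>0).
\end{equation}
Let $\xi$ be a Rees valuation of $d_U^+$. Since $\xi\le d_U^+$ and $\xi$ is linear in the exponent,
\begin{equation}\label{eq:upper}
\xi(A_j)\le P^+(g,e_j),\qquad\xi(\tau A_j)\le P^-(g,e_j)+m_k\delta_{jk},
\end{equation}
with equality for frozen $j$. By \eqref{eq:Phi} and \eqref{eq:L1}, adding these gives $\xi(G_j)\le m_k\delta_{jk}$.

Now use Lemma~\ref{lem:recognize}(1) and the fact that $\xi$ is monomial. For $j\neq k$ we have $\xi(G_j)\geq0$, so equality holds in \eqref{eq:upper}. As $X_k$ does not involve $A_k$, this gives $\xi(X_k)=P^+(g,b_k)=-m_k$. The term $X_k^{-r}$ of $G_k$ then shows $\xi(G_k)\geq m_k$, so equality holds for $j=k$ too. This proves \eqref{eq:xi} and determines $\xi$.

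The only Rees valuation of $d_U^-$ is $\xi\circ\tau$, and $\xi(\tau X_k)=P^-(g,b_k)=m_k$. By \eqref{eq:mutmon},
\[
\xi(A'^{\,n})=P^+(g,En),\qquad\xi(\tau A'^{\,n})=P^-(g,En)-m_kn_k+m_kn_k=P^-(g,En).
\]
Both valuations are monomial in $\mu_kt$, so they are the ones required in (G2).

Finally let $m>0$ and $j\neq k$. The value of $\xi$ on a nonconstant term of $G_j$ is a nonzero linear function of the unfrozen $m_i$. It is nonpositive for all $m\geq0$, hence negative for $m>0$. So $A_j$ is invertible in $\operatorname{gr}^\xi\sS$. So is $A_k$, since $A_kA'_k=A^{[-b_k]_+}(1+X_k)$ and $\xi(X_k)<0$. By \eqref{eq:known} and Proposition~\ref{prop:val}(3), $d^+_U=\xi$ and $d_U^-=\xi\circ\tau$.
\end{proof}

Every seed is obtained by mutations from $t_0$, and also from $t_0^\vee$. So every seed is the first member of a good pair, and also the second member of one.

\section{Proof of the main statement}

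\subsection{Web clusters}
We prove Theorem~\ref{thm:main}(1) under $(*)$. By (G1), cluster monomials are scalar multiples of elements of $\cB$. We must exclude negative powers of boundary webs.

A boundary web $\partial$ is a fundamental generalized minor on $G/N\times G/N$, which is irreducible. So it generates a prime ideal in the invariant ring $\sS_0$. It commutes with homogeneous elements up to powers of $v^{1/2}$, so $\{\partial,\sS_0\}\subset\partial\,\sS_0$. Hence Lemma~\ref{lem:monomial} applies to $-\operatorname{ord}_\partial$. The variables of $t_0$ other than $\partial$ have order $0$. The two monomials in an exchange relation have no common variable, so by induction the same holds in every seed. Thus cluster monomials with nonnegative frozen exponents are multiples of basis webs.

A factor of $A_j$ in $\sS_0$ is a Laurent monomial in the cluster. Its unfrozen exponents are nonnegative by Lemma~\ref{lem:div}, and its frozen exponents are its orders along the boundary webs. So $A_j$ is indecomposable.

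Now multiply webs of $\cC_t$ in $\mathscr S^v$, in any order, with total exponent $n$. By Proposition~\ref{prop:reduce} and (G2), each basis web $F$ in the product has $\nu_m^\pm(F)\le P^\pm(m,n)$ for all $m>0$. As in Lemma~\ref{lem:recognize}(2), this forces $F=A^n$. Any two webs of $\cC_t$ therefore commute up to a scalar. Comparing leading terms in a quantum torus shows that this scalar is a power of $v^{1/2}$.

\subsection{Mutation of the coordinates}
Take a good pair whose second member $t^\vee$ is the given seed. For $h\in\bZ^I$, put
\[
M_h:=A^h\prod_{j\in I_\uf}G_j^{[-h_j]_+}.
\]
This element lies in $\sS$ and is pointed at $h$.

\begin{lem}\label{lem:pointed}
Each $F\in\cB$ is pointed at some $h$, and occurs in $M_h$.
\end{lem}
\begin{proof}
By (G2) and \eqref{eq:d}, the exponents of a basis element occurring in $M_h$ lie in $h-\sum\bQ_{\geq0}b_j$. One of these elements, say $F_h$, contains $A^h$, and so is pointed at $h$. Given $F$, choose $m>0$ such that $P^+(m,-)$ takes its maximum on the exponents of $F$ at a single $h$. Then $\nu_m^+(F-cF_h)<\nu_m^+(F)$ for some scalar $c$. By \eqref{eq:d}, $F=F_h$.
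\end{proof}

Let $\xi_i$ and $\xi'_k$ be the Rees valuations of $d^+_{B_i}$ and $d^+_{B'_k}$.

\begin{prop}\label{prop:trop}
For $F\in\cB$ and $m\geq0$, we have $\nu_m^+(F)=\sum_im_i\xi_i(F)$ and
\[
\xi_k(F)+\xi_k'(F)=\max\Big\{\sum_i[\ve^\vee_{ki}]_+\xi_i(F),\ \sum_i[-\ve^\vee_{ki}]_+\xi_i(F)\Big\}.
\]
\end{prop}
\begin{proof}
Let $h$ be as in Lemma~\ref{lem:pointed}. Then $\nu^+_m(F)=P^+(m,h)$ for $m\geq0$, which is the first claim.

Put $g=E^\vee e_k$. Since $F$ occurs in $M_h$, we have $d^+_{B'^m}(F)\le d^+_{B'^m}(M_h)$. For $m>0$, these filtrations are monomial valuations whose weights are linear in $m$. Letting the ray of $m$ tend to that of $e_k$ and using \eqref{eq:xi}, we get
\[
\xi'_k(F)\le\xi'_k(M_h)=P^+(g,h)+[-h_k]_+ .
\]
By Lemma~\ref{lem:div}, $F$ contains $A^hX_k^{-r}$ for some $r\geq[-h_k]_+$. Since $\xi_k'(X_k)=-1$, equality holds. Finally,
\[
P^+(g,h)=-\xi_k(F)+\sum_i[-\ve^\vee_{ki}]_+\xi_i(F),\qquad -h_k=P^+(b_k^\vee,h)=\sum_i\ve_{ki}^\vee\,\xi_i(F).\qedhere
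\]
\end{proof}

Let $L$ be a rational lamination. For sufficiently divisible $p$, we have $pL=F_p^-$ with $F_p\in\cB$. Here $F_p$ is the product of the webs of the cabled components of $L$, and corner arcs of negative measure give negative powers of boundary webs. Let $V$ be the basis web of a cluster monomial, and $\xi$ the Rees valuation of $d_V^+$. For every basis web $F$, \eqref{eq:sym} and Proposition~\ref{prop:val}(2) give $0\le i(F^-,V)-\xi(F)\le C$. Applying this to each cabled component, we obtain
\[
\bi(L,V)=\lim_{p\to\infty}\xi(F_{p!})/p!.
\]
The identities in Proposition~\ref{prop:trop} are homogeneous and pass to this limit. This proves parts (3) and (4) of Theorem~\ref{thm:main} under $(*)$.

\subsection{General surfaces}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose disjoint arcs with pairwise distinct endpoints on $\partial\Sigma$ that cut $\Sigma$ into a disk. Declare their endpoints special, add one further special point, and add more to make each count odd and at least $3$. The resulting surface $\Sigma'$ satisfies $(*)$, using the fan triangulation of the disk from the further point.

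A decorated triangulation of $\Sigma$ extends to $\Sigma'$. Applying the same mutations extends each seed of $\Sigma$ to a seed of $\Sigma'$, without changing its exchange relations. The cluster monomials of $\Sigma$ have weight zero at the new points, so their basis webs are webs on $\Sigma$. A lamination on $\Sigma$ can be regarded as one on $\Sigma'$ by gathering its ends on each boundary interval into one subinterval. Its intersection numbers with webs on $\Sigma$ are unchanged. So parts (1), (3) and (4) for $\Sigma$ follow from those for $\Sigma'$.

By \cite[Theorem 1]{ISY}, $\sfa^t$ is bijective when $t$ comes from a decorated triangulation. By (3), $\sfa^{\mu_kt}$ is the composite of $\sfa^t$ with a bijection of $\bQ^I$. Part (2) follows by induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:web}]
Let $V,V'$ be unfrozen members of $\cC$, and choose a seed in which $V=A_k$. The exponents of the cluster variable $V'$ differ by combinations of the $b_j$. Since $\{A_k,V'\}$ is a scalar multiple of $A_kV'$, (S1) shows that $b_k$ does not appear in these differences. By Lemma~\ref{lem:div}, $A_k$ does not appear in the denominator of $V'$. Cao--Li \cite{CL} proved that two such variables lie in a common cluster, and that a set of cluster variables lies in a cluster if each pair of them does. So $\cC=\cC_t$ for some $t$, and Theorem~\ref{thm:main}(2) applies.
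\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flip}]
It suffices to treat a flip in a quadrilateral $Q$, or a change of decoration in a triangle $Q$. By scaling and adding peripheral components, it suffices to treat a reduced diagram $W$. We use two results of \cite{ISY}. First, $W$ has a good position with respect to any set of disjoint ideal arcs; that is, after the arcs are doubled, it is non-elliptic in the biangles and reduced in the other pieces (Appendix B there). Second, the coordinates attached to a triangle are those of the restriction of a good position to that triangle (the reconstruction step there).

Put $W$ in good position for the edges not interior to $Q$, and let $W_Q$ be its restriction to $Q$. Moves within $Q$ and the adjacent biangles bring it to a good position for either triangulation. So the coordinates of $W$ indexed by $Q$ are those of $W_Q$, before and after the change. Now apply Theorem~\ref{thm:main}(3) to $Q$. Equivariance holds because $\bi$ is invariant under homeomorphisms.
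\end{proof}

\appendix

\section{Shrinking of faces}

Let $W$ be a reduced bounded diagram, $X$ an unbounded crossroad diagram, and $(\hat W,\hat X)$ a position. Give the turning $\kappa=2$ to corners at crossings and at ends of $\hat W$, and $\kappa=4$ to corners at special points. The \emph{curvature} of a region $r$ is
\[
K(r)=8\chi(r)-\sum_{\text{corners}}\kappa .
\]
The curvature of a face does not depend on the resolution. Reading $\kappa$ as an exterior angle in units of $\pi/4$, the Gauss--Bonnet formula shows that $K$ is additive when a face of $\hat X$ is cut along $\hat W$. Interior faces of $\hat W$ have $K\le0$.

A \emph{positive bigon} is a disk region with $K>0$ bounded by one path $\alpha\subset\hat W$ and one path $\beta\subset\hat X$. Thus the turnings at their inner vertices satisfy $\kappa(\alpha)+\kappa(\beta)\le3$. We record a path by the word of its edges, writing $1$ for thin and $2$ for thick.

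\begin{lem}\label{lem:bigon}
In a positive bigon, $\beta$ can be pushed across $\alpha$ without increasing the cost, after resolving the other way the rungs contained in $\alpha$ and $\beta$. If both paths have vertices, we can arrange that some vertex of $\alpha$ passes through a thin edge of $\beta$, and at most one passes through a thick edge.
\end{lem}
\begin{proof}
A rung contained in one of the paths has no crossing, so changing its resolution is free. This replaces $121$ by $11$. Up to reversal, the paths are now among $1,2,12,11,212,112$.

Suppose that a path visits a vertex twice. The bound on the turning then forces it to be $212$, with a thin loop in the middle and both ends at the same crossing. The other path is a loop component. Passing the two loops through each other removes the crossing.

Otherwise the closed bigon is embedded. The move removes the two crossings at its corners. It creates one crossing for each vertex on either path, between the third edge at that vertex and the other path. Up to reversal and interchange of $\alpha$ and $\beta$, the cost changes as follows.
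\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccc}
\beta\,\backslash\,\alpha&1&2&12&21&11&212&112\\\hline
1&1\to0&2\to0&\frac32\to\frac12&&1\to1&2\to1&\frac32\to\frac32\\
2&&2\to0&2\to1&&2\to1&2\to2&2\to2\\
12&&&\frac32\to\frac32&2\to1&\frac32\to\frac32&2\to2&
\end{array}
\]
In the last row, the vertices are ordered from the thin end of $\beta$: the first vertex of $\alpha$, then the vertex of $\beta$, then the second vertex of $\alpha$ if there is one. For $\alpha=12$ and $\beta\in\{11,212\}$, use the same rule with the roles exchanged. The last assertion holds for these choices.
\end{proof}

\begin{lem}\label{lem:shrink}
Let $f$ be an elliptic interior face or an $H$-face of $X$. Any position can be replaced by one of no greater cost in which the closure of $f$ misses $\hat W$.
\end{lem}
\begin{proof}
We have $K(f)>0$. If $\hat W$ meets $f$, then some region of $f\setminus\hat W$ has positive curvature. It is not a face of $\hat W$, so it is a positive bigon. As a face of $X$, $f$ has at most three sides. No two of them are the same edge, since they would be folded together at a common corner. However, a rung of $\hat X$ may have $f$ on both sides.

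\emph{Case 1: no rung has $f$ on both sides.} Among such positions, minimize lexicographically the cost, the number of vertices of $\hat W$ in $f$, and the number of crossings on the boundary of $f$. A positive bigon in $f$ would lower this triple by Lemma~\ref{lem:bigon}. So $\hat W$ misses $f$.

\emph{Case 2: a rung $\rho$ has $f$ on both sides.} There is only one such rung, and $R=f\cup\rho$ is an annulus. Among the positions in which this crossroad is resolved in this way, minimize lexicographically
\[
\big(\text{cost},\ \#(\rho\cap\hat W),\ \#\{\text{vertices of $\hat W$ in }R\},\ \#(\partial R\cap\hat W)\big).
\]
If $\rho$ misses $\hat W$, resolve it the other way and apply Case 1. Suppose that it meets $\hat W$. The crossing nearest to either end of $\rho$ is with a thick edge. Otherwise, sliding that end through the crossing would keep the cost and lower the second entry.

Regard $f$ as a disk with two sides $\rho',\rho''$ that are copies of $\rho$. As long as this disk contains a positive bigon with $\beta$ inside one copy, push that copy across the bigon and leave the other in place. Either copy, taken as the rung, still gives a minimizing position. By the table, $\alpha$ is $212$ or $112$, up to reversal. Each move thus removes vertices from the disk, and the process ends. Such a move replaces each thick crossing at a corner of the bigon by a thin one. It therefore never involves the crossings nearest to the ends of $\rho$, and the two copies still agree up to those crossings.

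The remaining disk has curvature $K(f)>0$, so it contains a positive bigon. If its path $\beta$ meets both copies, it does so only where they agree. Hence it is a bigon for the position with rung $\rho'$ or with rung $\rho''$. Apply Lemma~\ref{lem:bigon} to that position. The first two entries do not increase. If $\alpha$ has a vertex, then a vertex of $\hat W$ leaves $R$ and none enters. If $\alpha$ has no vertex, then the second entry drops when $\beta$ meets the rung, and the fourth drops otherwise. This contradicts minimality.
\end{proof}

\begin{lem}\label{lem:boundary}
Let $\partial$ be the boundary web of weight $\varpi$ along a boundary interval, and let $\lambda$ be the total weight of the ends of $W$ on that interval. Then $i(W,\partial)=(\lambda,\varpi)$.
\end{lem}
\begin{proof}
The disk $f$ between $\partial$ and the interval has $K(f)=0$. Minimize as in Case 1 above. Then $f$ contains no positive bigon. Since $W$ is reduced, no other region of $f\setminus\hat W$ has positive curvature, so all have $K=0$. Unless $\hat W$ misses $f$, the region at the first special point is a triangle cut off by a single edge of $\hat W$. The next region is a rectangle or the triangle at the other special point, and so on. Thus $\hat W\cap f$ consists of parallel edges from the interval to $\partial$.
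\end{proof}

\end{document}
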